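\documentclass{article}

\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\bf \large Non-spiky density of states of icosahedral quasicrystals\\
at every resolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The density of states of tight-binding models on the ideal three-dimensional
Penrose tiling is studied without approximants and without smoothening. We give
an explicit quasiperiodic potential with icosahedral symmetry that, added to
the vertex model with any nonzero strength, makes the density of states
infinitely differentiable. We also prove that regularity is typical. For
arbitrary finite-range hopping and almost every symmetric potential of class
$C^s$ in the internal coordinate, the integrated density of states is of class
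$C^\alpha$ for all $\alpha<\max\{1/s,(3-s)/(2s)\}$. Hence there are no delta
peaks, for $s<1$ the density of states is a continuous function, and for
$s<3/4$ it is more regular than that of any periodic crystal. The earlier
evidence against generic spikes on this tiling was numerical, for one model, at
a resolution of 10~meV. The vertex model with exactly zero potential is not
covered by the theorems.
\end{abstract}

\noindent
PACS numbers:

\noindent
{\tt 71.23.Ft} - Quasicrystals

\noindent
{\tt 71.20.-b} - Electronic density of states and band structure

\section{Introduction}

Whether quasiperiodic order leaves a fine structure in the electronic density
of states (dos) is one of the oldest questions about quasicrystals (QC's). In
1989 Fujiwara \cite{Fuj89} found narrow spikes in the calculated dos of a small
periodic approximant, and further calculations \cite{Fuj93} led to the view that
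spikes are generic for QC's. Hafner and Kraj\v{c}\'{\i} \cite{Haf} suggested that
they might instead be a property of small approximants, and in 1997
high-resolution photoemission did not detect them \cite{Sta97}. In 2000 Zijlstra
and Janssen \cite{ZJ} computed the dos of the vertex model on the
three-dimensional (3D) Penrose tiling, and found no spikes at a resolution of
10~meV. Their result rests on an extrapolation from approximants, concerns one
Hamiltonian, and leaves finer scales open. The debate has continued: in 2006
tunnelling spectroscopy indicated a spiky local dos \cite{Wid}, and in 2008
Trambly de Laissardi\`ere \cite{Tra08} traced spikes in complex Al-Mn phases to
atomic clusters.

Rigorous work on tilings has mostly produced singularities. Strictly localised
states give delta peaks in the dos \cite{KLS}, and such states exist on the 3D
Penrose tiling \cite{KF} and on several planar tilings \cite{DEFM}. Regularity is
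known for other almost periodic models. The separable square Fibonacci
Hamiltonian has an absolutely continuous dos for almost every small coupling
\cite{DGS}. The integrated dos is Lipschitz continuous for certain
limit-periodic potentials \cite{DF} and for monotone quasiperiodic potentials on
a chain \cite{JK}, and H\"older continuous for strong analytic potentials on
$\Z^d$ \cite{CSZ}. None of these models is icosahedral, and none of these results
asserts that the dos is a continuous function. We know of no published proof of
this for an icosahedral QC.

In this paper we give such a proof. Theorem~1 exhibits icosahedral QC's,
arbitrarily close to the model of ref.~\cite{ZJ}, with an infinitely
differentiable dos. Theorem~2 and its corollary turn the claim that spikes are
not generic into a statement about almost every Hamiltonian in a H\"older class.
Both hold at all energies, for any number of orbitals and any finite hopping
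range, and neither requires localised eigenstates.

The mechanism is that a QC has reciprocal lattice vectors of arbitrarily small
length. The corresponding harmonics of the potential shift the levels of large
regions almost rigidly, by different amounts in different regions. Related ideas
have been used before. Chulaevsky showed that long-range tails smooth the dos of
{\it random} media \cite{Chu16}. Quasiperiodic potentials with random expansion
coefficients were used by Chulaevsky \cite{Chu11} and by Chulaevsky and Sodin
\cite{CS} to prove localisation at strong coupling. Our use of high moments
follows the theory of local times of Gaussian fields \cite{GH}. The new points
are that we control the dos of a single, perfectly ordered sample, with no
ensemble average, and that the potential may be arbitrarily weak.

\section{Model}

We use the cut-and-project description \cite{Jan88}. Let $S$ be the $6\times6$
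matrix with zero diagonal whose other entries are the signs of the inner
products of six vectors along the fivefold axes. Then $S^2=5$. The physical
space $\Pi^\parallel$ and the internal space $\Pi^\perp$ are the eigenspaces of
$S$ in $\mathbb{R}^6$ for $+\sqrt5$ and $-\sqrt5$, and we write
$z=z^\parallel+z^\perp$. The icosahedral group $G$, of order 120, acts by signed
permutation matrices that commute with $S$, and it contains $-1$. The window $W$
is the projection of $[-\frac12,\frac12]^6$ on $\Pi^\perp$. For
$\theta\in\T^6=\mathbb{R}^6/\Z^6$ put
\[
X_\theta=\{z\in\theta+\Z^6:\ z^\perp\in W\}.
\]
For almost every $\theta$ the points $z^\parallel$, $z\in X_\theta$, are the
vertices of a 3D Penrose tiling. Its edges join points that differ by a basis
vector $\pm e_i$.

The inflation matrix $A=2-S$ is invertible over the integers and commutes with
$G$. It acts on $\Pi^\perp$ as $\beta=2+\sqrt5$, the cube of the golden mean,
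and on $\Pi^\parallel$ as $-1/\beta$. Therefore
\begin{equation}\label{slow}
\beta^k z^\perp\equiv A^k\theta-(-\beta)^{-k}z^\parallel \pmod{\Z^6}
\qquad (z\in X_\theta).
\end{equation}
Thus, for a smooth function $F$ on $\T^6$, the on-site energy $F(\beta^kz^\perp)$
varies in physical space on the scale $\beta^k$. Its wave vectors belong to the
Fourier module of the tiling itself.

We place $d$ orbitals on each vertex and consider
\begin{equation}\label{ham}
H_\theta=T+f,\qquad \langle z+m|T|z\rangle=T_m(z^\perp),\qquad
\langle z|f|z\rangle=f(z^\perp).
\end{equation}
The $T_m$, $m\in\Z^6$, are bounded measurable functions on $W$ with values in the
$d\times d$ matrices. Only finitely many are nonzero, and they are such that $T$
is Hermitian. We call $T$ the {\it base}; it may contain on-site terms $T_0$. The
base is {\it local} if the $T_m$ are constant on the cells of a finite partition
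of $W$ into polyhedra. This is the case when the matrix elements are fixed by a
finite neighbourhood in the tiling. The vertex model of ref.~\cite{ZJ} is the
local base with $d=1$, $T_{\pm e_i}=1$~eV and all other $T_m=0$. The potential
$f$ is a bounded real function. It is {\it symmetric} if $f(gy)=f(y)$ for all
$g\in G$.

A point $y\in W$ is a vertex of $X_y$, located at the physical origin. The dos
per vertex is the measure $\mu$ given by
\begin{equation}\label{dos}
\int\phi\,d\mu=\frac1{|W|}\int_W\tr\langle y|\phi(H_y)|y\rangle\,dy ,
\end{equation}
where $\tr$ runs over orbitals. By the ergodic theorem this is the usual limit of
eigenvalue counts in large samples. We write $N(E)=\mu((-\infty,E])$ for the
integrated dos and $\hat\mu(t)=\int e^{itE}d\mu(E)$. A function is of class
$C^\alpha$ if it has $\lfloor\alpha\rfloor$ bounded continuous derivatives, the
last being H\"older continuous with exponent $\alpha-\lfloor\alpha\rfloor$.

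\section{Method}

We need a sum over walks and three lemmas. The letters $C$ and $c$ denote
positive constants that may change from line to line.

\medskip\noindent{\it Sum over walks.}
Expansion in powers of $T$ gives
\begin{equation}\label{walk}
\langle z'|e^{itH}|z\rangle=\sum (it)^n\,
T_{m_n}(z_{n-1}^\perp)\cdots T_{m_1}(z_0^\perp)
\int\exp\Big(it\sum_{l=0}^n s_lf(z_l^\perp)\Big)\,ds .
\end{equation}
The sum is over all walks $z=z_0,\dots,z_n=z'$, with steps $m_l=z_l-z_{l-1}$. The
integral is over the simplex $s_l\ge0$, $\sum s_l=1$, of volume $1/n!$. If $H$ is
restricted to a set of vertices, the same formula holds with the walks confined
to that set. Call $\sum|m_l|$ the length of a walk, and put
$b=\sum_m e^{|m|}\sup\|T_m\|$ and $\kappa=2b+1$. The terms of (\ref{walk}) that
start at $z$ and are longer than $R$ have total norm at most
\begin{equation}\label{tail}
e^{b|t|-R}\le e^{-R/2}\qquad\mbox{if } R\ge\kappa|t| ,
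\end{equation}
whatever the potential.

\medskip\noindent{\it Average over a long wave.}
Let $\psi(\theta)=\sum_{i=1}^6\cos2\pi\theta_i$, which is $G$-invariant. For
$u\in L^1(\Pi^\perp)$ put $[u]=\sup_{h\ne0}\|u(\cdot+h)-u\|_1/|h|$.

\medskip\noindent{\bf Lemma 1.}
{\it For real $a$ and $n\ge0$, with $J_0$ the Bessel function,}
\[
\Big|\int u(y)\,e^{ia\psi(\beta^ny)}dy-J_0(a)^6\int u\Big|
\le C(1+|a|)^5\beta^{-n}[u].
\]

\noindent{\it Proof.}
Write $e^{ia\psi(\theta)}=\sum_{q\in\Z^6}c_qe^{2\pi iq\cdot\theta}$. Then
$c_0=J_0(a)^6$. Since $\sum_{q\neq0}|q|^{-8}$ converges, the Cauchy--Schwarz
inequality and Parseval's identity for the fifth derivatives give
$\sum|q||c_q|\le C(1+|a|)^5$.

For $q\ne0$ take the least $k$ with $\beta^k\ge2|q|$. The integer vector $A^kq$ has
length at least 1 and physical part at most $\frac12$. So
$\beta^k|q^\perp|\ge\frac12$, and $|q^\perp|\ge1/(4\beta|q|)$. Finally, the shift
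$y\to y+\xi/(2|\xi|^2)$ reverses the sign of $e^{2\pi i\xi\cdot y}$, whence
$|\int u\,e^{2\pi i\xi\cdot y}dy|\le[u]/(4|\xi|)$. Apply this with
$\xi=\beta^nq^\perp$ and sum over $q\ne0$. \hfill$\Box$

\medskip\noindent{\it Fine structure at resolution $\epsilon$.}
Fix a real smooth function $\chi$, supported in $[1,4]$, with
$\sum_{j\in\Z}\chi(2^{-j}t)=1$ for $t>0$. For $0<\epsilon\le1$ put
\[
\phi(x)=\int\chi(t)e^{itx}dt,\qquad
Y_\epsilon(E)=\int\phi\Big(\frac{E'-E}{\epsilon}\Big)d\mu(E').
\]
The function $(\pi\epsilon)^{-1}{\rm Re}\,Y_\epsilon$ is the dyadic Fourier block
of $\mu=N'$ at frequency $1/\epsilon$. It measures the spikes of width $\epsilon$.
The Littlewood--Paley description of H\"older classes \cite{Tri} states that, for
non-integer $\alpha>0$,
\begin{equation}\label{LP}
\sup_E|Y_\epsilon(E)|\le C\epsilon^\alpha\ \mbox{ for }\epsilon=1,\tfrac12,\tfrac14,\dots
\quad\Longrightarrow\quad N\in C^\alpha .
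\end{equation}

Let $Z_L(\theta)$ be the trace of $\phi((H-E)/\epsilon)$, with $H$ the restriction
of $H_\theta$ to the vertices with $z^\parallel\in[0,L)^3$. For $L=2,4,8,\dots$ let
$D_L(\theta)$ be $Z_L(\theta)$ minus the corresponding traces for the eight
subcubes of side $L/2$, and put $D_1=Z_1$. Let $L_0$ be the power of two with
$4\kappa/\epsilon\le L_0<8\kappa/\epsilon$.

\medskip\noindent{\bf Lemma 2.}
{\it With constants that do not depend on $f$, $E$, $\epsilon$, $L$ or $\theta$,}
\begin{align}
|D_L(\theta)|&\le CL^2,\label{rank}\\
|Y_\epsilon(E)|&\le C\sum_{L=1,2,4,\dots,8L_0}L^{-3}
\Big|\int_{\T^6}D_L\,d\theta\Big|+Ce^{-L_0/2}.\label{tele}
\end{align}

\noindent{\it Proof.}
Cutting a cube into eight removes only matrix elements between the $O(L^2)$
vertices near the three dividing planes. This perturbation has rank $O(L^2)$, so
it changes the eigenvalue counting function by $O(L^2)$ at every energy.
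Integration by parts and $\int|\phi'|<\infty$ give (\ref{rank}). For $L=1$ the
bound is immediate.

Put $Q(L)=\int Z_L\,d\theta$. An integral over $\theta$ of a sum over $X_\theta$ is
an integral over $\Pi^\parallel\times W$. The weight of a walk in (\ref{walk})
depends only on internal coordinates, so the integral over $\Pi^\parallel$ can be
done at once:
\[
Q(L)=\int_Wdy\sum_{\omega}\gamma(\omega)\prod_{i=1}^3\max\{L-w_i(\omega),0\}.
\]
Here $\omega$ runs over the closed walks from $y$ in $X_y$, $\gamma(\omega)$ is the
contribution of $\omega$ to $\tr\langle y|\phi((H_y-E)/\epsilon)|y\rangle$, and
$w_i(\omega)$ is its width in the $i$th physical direction. Without the product,
the right-hand side would be $|W|Y_\epsilon(E)$.

Only times up to $4/\epsilon$ occur. By (\ref{tail}), the walks longer than $L_0$
therefore have total weight $O(e^{-L_0/2})$. For each of the other walks, the
product is a cubic polynomial in $L\ge L_0$ with leading coefficient 1. Lagrange
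interpolation at $L_0$, $2L_0$, $4L_0$, $8L_0$ extracts this coefficient:
\[
|W|Y_\epsilon(E)=L_0^{-3}\sum_{j=0}^3
\frac{Q(2^jL_0)}{\prod_{i\ne j}(2^j-2^i)}+O(e^{-L_0/2}),
\]
where $i$ also runs from 0 to 3. A translation of a cube amounts to a translation
of $\theta$, so $\int D_L\,d\theta=Q(L)-8Q(L/2)$ for $L\ge2$. Hence $Q(L)/L^3$ is
the sum of $L'^{-3}\int D_{L'}d\theta$ over $L'=1,2,4,\dots,L$. This gives
(\ref{tele}). \hfill$\Box$

\medskip\noindent{\it Coincidences under inflation.}
Given $\delta>0$ and $\theta_1,\dots,\theta_p\in\T^6$, we call $\theta_i$ {\it
isolated at level $k$} if
\[
{\rm dist}(A^k\theta_i,\,gA^k\theta_j)\ge\delta
\quad\mbox{for all } j\ne i \mbox{ and all } g\in G .
\]

\noindent{\bf Lemma 3.}
{\it Let $p$ be even and $0<\eta<1$. There is an integer $r\ge1$ with the following
property. Put $\delta=\beta^{-r}/4$. For all $k_1\ge0$ and $n\ge0$, the set $\Omega$
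of $p$-tuples that have no isolated point at any of the levels
$k_l=k_1+(l-1)r$, $1\le l\le n$, has Haar measure at most
$\beta^{-(3-\eta)rnp/2}$.}

\medskip\noindent{\it Proof.}
Put $d_l=\beta^{-k_l}/4$. Write $\theta_j=\theta_j^0+y_j$, where $\theta_j^0$ is
fixed and $y_j$ is uniformly distributed in a cube of side $d_1$ in $\Pi^\perp$.
By translation invariance of Haar measure, it suffices to bound the probability
of $\Omega$ uniformly in the $\theta_j^0$.

Consider any product of $p$ cubes of side $d_l$. We claim that the part of it
with no isolated point at level $k_l$ can be covered by $C_p\beta^{3rp/2}$
products of cubes of side $d_{l+1}$, with $C_p$ independent of $r$. After
multiplication by $\beta^{k_l}$, the large cubes have side $\frac14$. Cover each by
a grid of at most $8\beta^{3r}$ small cubes of side $\delta$. Join $i$ and $j$ if
${\rm dist}(A^{k_l}\theta_i,gA^{k_l}\theta_j)<\delta$ for some $g$. If no point is
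isolated, this graph has at most $p/2$ components. Choose a spanning tree and a
root in each component, and record $g$ on each edge. There are at most
$(1+120p)^p$ possible outcomes.

For a given outcome, the small cube of each root can be chosen in at most
$8\beta^{3r}$ ways. Once the small cube of a parent has been chosen, each child
lies within $2\delta$ of a specified point of the torus. A cube of side $\frac14$
has diameter less than $\frac12$, so it is embedded isometrically in the torus.
The possible positions of the child therefore have diameter at most $4\delta$ and
meet at most $6^3$ small cubes. This proves the claim.

Apply the claim for $l=1,\dots,n$. Each step reduces the volume of a product of
cubes by the factor $\beta^{-3rp}$, so the probability of $\Omega$ is at most
$(C_p\beta^{-3rp/2})^n$. Now take $r$ so large that $C_p\le\beta^{\eta rp/2}$.
\hfill$\Box$

\section{Results}

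Our first result concerns an explicit symmetric potential. For real $\lambda$ and
an integer $j\ge0$ put
\begin{equation}\label{expl}
f(y)=\lambda\sum_{k\ge1}2^{-k}\,\psi(\beta^{n_k}y),\qquad n_k=2^{k+j}.
\end{equation}
It is continuous, and $|f|\le6|\lambda|$. By (\ref{slow}), the $k$th term consists
of six plane waves along the fivefold axes, with wavelength proportional to
$\beta^{n_k}$. Let $\nu_\lambda$ be the probability measure with Fourier transform
$\prod_{k\ge1}J_0(2^{-k}\lambda t)^6$. It has mean zero and standard deviation
$|\lambda|$.

\medskip\noindent{\bf Theorem 1.}
{\it Let $T$ be any local base, for instance the vertex model, and let $\mu_0$ be
its dos. For every $\lambda\ne0$ and every $j\ge0$, the dos of $T+f$ has an
infinitely differentiable density $\rho$ on the whole energy axis. As
$j\to\infty$, $\rho$ and each of its derivatives converge uniformly to the density
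of $\mu_0*\nu_\lambda$ and its derivatives.}

\medskip\noindent{\it Proof.}
Fix $t>0$, $R\ge\kappa(1+t)$ and an integer $K\ge1$. Constants do not depend on
these three numbers or on $j$. Split $f=f_{<K}+f_{\ge K}$ according to the index
$k$. We use $n_0=2^j$, so that $n_k=2n_{k-1}$ for all $k\ge1$.

In (\ref{dos}), restrict $H_y$ to the vertices $y+m$ with $|m|\le R$. By
(\ref{tail}), this changes $\hat\mu(t)$ by $O(e^{-R/2})$. By (\ref{slow}), on these
vertices $f_{\ge K}$ differs from the constant $f_{\ge K}(y)$ by
$O(R\beta^{-n_K})$. For Hermitian operators
$\|e^{itH}-e^{itH'}\|\le t\|H-H'\|$. Hence
\begin{equation}\label{split}
\hat\mu(t)=\int u(y)\,e^{itf_{\ge K}(y)}dy+O(e^{-R/2}+R^2\beta^{-n_K}).
\end{equation}
Here $u(y)=|W|^{-1}\tr\langle y|e^{itH'}|y\rangle$ for $y\in W$, with $H'$ the
restriction of $T+f_{<K}$, and $u=0$ outside $W$.

For $k\ge K$, let $u_k$ be $u$ multiplied by the phase factors of the terms
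$K,\dots,k-1$ of (\ref{expl}), so that $u_K=u$. We bound $[u_k]$. Under a shift
$y\to y+h$, the set of vertices and the matrix elements of $T$ in $H'$ stay the
same, unless one of the $O(R^6)$ points $y+m^\perp$ is within $|h|$ of the boundary
of a cell. For $|h|\le1$ this happens on a set of measure $O(R^6|h|)$. Elsewhere
only the potential changes, and $f_{<k}$ has Lipschitz constant
$O(\beta^{n_{k-1}})$. Since $u_k$ is bounded and supported in $W$, shifts with
$|h|>1$ are harmless. Thus $[u_k]\le CR^6\beta^{n_{k-1}}$, and Lemma~1 gives
\[
\int u_{k+1}=J_0(2^{-k}\lambda t)^6\int u_k+O(R^{11}\beta^{-n_{k-1}}).
\]
We iterate this, using $|J_0|\le1$, and let $k\to\infty$. With (\ref{split}) we
obtain
\begin{equation}\label{prod}
\hat\mu(t)=\Big(\int u\Big)\prod_{k\ge K}J_0(2^{-k}\lambda t)^6
+O(e^{-R/2}+R^{11}\beta^{-n_{K-1}}).
\end{equation}

Let $M$ be a positive integer and $t\ge2$. Take $R=\kappa(1+t)$, and let $K$ be the
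least positive integer with $\beta^{n_{K-1}}\ge t^{M+11}$. The error in (\ref{prod})
is then at most $C_Mt^{-M}$, and $2^K\le C_M\log t$. Since
$|J_0(a)|\le|a|^{-1/2}$, each of the first $M$ factors of the product is at most
$C_M(t^{-1}\log t)^3\le C_M/t$. Therefore $|\hat\mu(t)|\le C_Mt^{-M}$ for every $M$,
uniformly in $j$. Negative $t$ follow by complex conjugation. So $\mu$ has an
infinitely differentiable density.

For the last statement, fix $t$ and take $K=1$. Then $u$ does not depend on $j$,
and $\int u=\hat\mu_0(t)+O(e^{-R/2})$. Letting first $j$ and then $R$ tend to
infinity in (\ref{prod}) gives $\hat\mu(t)\to\hat\mu_0(t)\hat\nu_\lambda(t)$.
Dominated convergence in the inverse Fourier transform completes the proof.
\hfill$\Box$

\medskip
By scaling, the $n$th derivative of the density of $\mu_0*\nu_\lambda$ is at most
$C_nd\,|\lambda|^{-n-1}$. For large $j$ there is thus no structure much narrower
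than $|\lambda|$. For $\lambda\approx4.2$~meV, the kernel $\nu_\lambda$ has the same
variance as the 10~meV Gaussian of ref.~\cite{ZJ}. The dos of the vertex model,
smoothened with this kernel, is then as close as one wishes to the {\it
unsmoothened} dos of an icosahedral QC.

The amplitudes in (\ref{expl}) decay only as the inverse logarithm of the
wavelength, and they were chosen by hand. We next allow a power law with any
exponent $s>0$, and show that no tuning is needed. Let
\begin{equation}\label{gauss}
f(y)=\lambda\sum_{k\ge0}\beta^{-sk}F_k(\beta^ky),\qquad
F_k(\theta)=\sum_{q\in\Z^6}e^{-|q|}\,\xi_{k,q}\sum_{g\in G}\cos(2\pi q\cdot g\theta),
\end{equation}
where the $\xi_{k,q}$ are independent standard Gaussian numbers. They are drawn
once, and every outcome defines a symmetric quasiperiodic potential. The $C^\sigma$
norm of $\cos(2\pi\beta^kq\cdot gy)$ is at most $C(1+\beta^k|q|)^\sigma$. So
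$\Ex\|f\|_{C^\sigma}<\infty$ for every $\sigma<s$. Put
\begin{equation}\label{alpha}
\alpha(s)=\max\Big\{\frac1s,\ \frac{3-s}{2s}\Big\}.
\end{equation}

\noindent{\bf Theorem 2.}
{\it Let $T$ be any base, local or not, and let $s>0$ and $\lambda\ne0$. With
probability one, the integrated dos of $T+f$ is of class $C^\alpha$ for every
$\alpha<\alpha(s)$.}

\medskip\noindent{\it Proof.}
We may assume $\lambda>0$. Fix $0<\eta<1$ and an even integer $p$, and take $r$ and
$\delta$ from Lemma~3. Put $\ell=\epsilon^{-(1-\eta)/s}$. The main step is the bound
\begin{equation}\label{mom}
\Ex\Big|\int D_L\,d\theta\Big|^p\le CL^{2p}\,(L/\ell)^{(3-\eta)p/2}
\qquad(L\le8L_0),
\end{equation}
with $C$ independent of $E$, $\epsilon$ and $L$. The left-hand side equals the
integral over $\theta_1,\dots,\theta_p$ of $\Ex\Psi$, where
\[
\Psi=\prod_{j\le p/2}D_L(\theta_j)\prod_{j>p/2}\overline{D_L(\theta_j)} .
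\]
Let $k_1$ be the least integer with $\beta^{k_1}\ge7L/\delta$. Let $n\ge0$ be the
number of levels $k_l=k_1+(l-1)r$, $l\ge1$, with $\beta^{k_l}\le\ell$. Then
$\beta^{rn}\ge c\,\ell/L$. By (\ref{rank}) and Lemma~3, the tuples in $\Omega$
contribute no more than the right-hand side of (\ref{mom}).

Now fix a tuple outside $\Omega$. Some $\theta_i$ is isolated at one of these levels
$k$. Replacing $\Psi$ by its conjugate if necessary, we assume that its factor is
not conjugated. We shall find a direction in the space of coefficients that raises
the potential in the $i$th cube and hardly affects the other cubes.

By the Weierstrass approximation theorem there is an even trigonometric
polynomial $P(\theta)=\sum_qP_q\cos2\pi q\cdot\theta$, depending only on $\delta$ and
$p$, such that
\[
P\ge0,\qquad P\ge1\ \mbox{ if }{\rm dist}(\theta,0)\le\frac\delta4,\qquad
P\le\frac1{960p}\ \mbox{ if }{\rm dist}(\theta,0)\ge\frac\delta2 .
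\]
Put $h(\theta)=\sum_{g\in G}P(g\theta-A^k\theta_i)$. By (\ref{slow}) and the choice of
$k_1$, every vertex $z\in X_{\theta_j}$ in the cube $[0,L)^3$ has $\beta^kz^\perp$
within $\delta/4$ of $A^k\theta_j$. Since $\theta_i$ is isolated,
\begin{equation}\label{sep}
h(\beta^kz^\perp)\ge1\ \mbox{ for } j=i,\qquad
0\le h(\beta^kz^\perp)\le\frac1{8p}\ \mbox{ for } j\ne i .
\end{equation}
Because $-1\in G$, the sine terms in the expansion of $h$ cancel. Hence adding $xh$
to $F_k$ is the same as adding $xv$ to the vector $(\xi_{k,q})_q$, where
$v_q=e^{|q|}P_q\cos(2\pi q\cdot A^k\theta_i)$. The vector $v$ is nonzero, and its
norm is bounded by a constant that depends only on $P$.

Write $(\xi_{k,q})_q=xv+\xi'$ with $\xi'$ orthogonal to $v$. Then $x$ is Gaussian
with variance $|v|^{-2}$, and independent of $\xi'$ and of all other levels.
Condition on these other variables. The potential depends on $x$ through the term
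$xa\,h(\beta^kz^\perp)$, where
\[
a=\lambda\beta^{-sk}\ge\lambda\ell^{-s}=\lambda\epsilon^{1-\eta}.
\]
Each factor of $\Psi$ is a sum of at most nine expressions
\[
\pm\int_1^4\chi(t)\,\Tr\exp\big[\pm it(H'+xah-E)/\epsilon\big]\,dt ,
\]
with $H'$ a Hermitian matrix of size $O(L^3)$. The plus sign in the exponent
belongs to the unconjugated factors. These formulas extend $\Psi$ to an entire
function of $x$, bounded in every horizontal strip.

For Hermitian $B$ and $B'$, the Trotter formula gives
$\|e^{iB-B'}\|\le e^{-\min{\rm spec}\,B'}$. On the line ${\rm Im}\,x=1$, (\ref{sep})
therefore bounds the $i$th factor by $CL^3e^{-a/\epsilon}$, and every other factor
by $CL^3e^{a/(2p\epsilon)}$. We move the Gaussian integral over $x$ to this line,
which multiplies the modulus of the Gaussian density by $e^{|v|^2/2}$. The result is
\[
|\Ex\Psi|\le CL^{3p}e^{-a/(2\epsilon)}\le
CL^{3p}\exp(-\tfrac12\lambda\epsilon^{-\eta}).
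\]
Both $L$ and $\ell$ are bounded by powers of $1/\epsilon$, so this is at most a
constant times the right-hand side of (\ref{mom}). That proves (\ref{mom}).

We insert (\ref{mom}) and (\ref{rank}) in (\ref{tele}). By Minkowski's inequality,
\[
\big(\Ex|Y_\epsilon(E)|^p\big)^{1/p}\le
C\sum_{L=1,2,4,\dots,8L_0}L^{-1}\min\big\{1,(L/\ell)^{(3-\eta)/2}\big\}
+Ce^{-L_0/2}.
\]
The terms increase geometrically up to $L=\ell$ and decrease geometrically
afterwards. The sum is thus at most $C\ell^{-1}$, and also at most
$CL_0^{(1-\eta)/2}\ell^{-(3-\eta)/2}$. These are powers of $\epsilon$ whose exponents
tend to $1/s$ and $(3-s)/(2s)$ as $\eta\to0$. So for every $\alpha'<\alpha(s)$ and
every even $p$,
\begin{equation}\label{allp}
\sup_E\Ex|Y_\epsilon(E)|^p\le C\epsilon^{\alpha'p}.
\end{equation}

It remains to treat all energies at once. Take a non-integer $\alpha$ with
$0<\alpha<\alpha'$, and a grid of spacing $\epsilon^{\alpha+1}$ in
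$[-1/\epsilon,1/\epsilon]$. By (\ref{allp}) and Markov's inequality, the probability
that $|Y_\epsilon|>\epsilon^\alpha$ at some grid point is at most
$C\epsilon^{(\alpha'-\alpha)p-\alpha-2}$. For large $p$ this is summable over
$\epsilon=2^{-j}$. By the Borel--Cantelli lemma, with probability one it happens for
only finitely many $j$. Between grid points we use
$|\partial_EY_\epsilon|\le C/\epsilon$. For $|E|>1/\epsilon$, the quantity
$Y_\epsilon(E)$ is smaller than any power of $\epsilon$, because $\mu$ has compact
support and $\phi$ decays rapidly. So (\ref{LP}) applies. A sequence
$\alpha\uparrow\alpha(s)$ completes the proof. \hfill$\Box$

\medskip
Since the base is arbitrary, the particular ensemble (\ref{gauss}) can be removed
from the statement. We use the standard notion of ``almost every'' in a Banach
space \cite{HSY}. A Borel set is {\it prevalent} if some probability measure, which
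gives positive mass to a compact set, gives full mass to every translate of it.
Prevalent sets are dense, and countable intersections of prevalent sets are
prevalent.

\medskip\noindent{\bf Corollary.}
{\it Fix a base and $s>0$. In the Banach space of symmetric $C^s$ potentials on
$W$, those for which $N\in C^\alpha$ for all $\alpha<\alpha(s)$ form a prevalent set.
In particular, for almost every such potential:}
\begin{itemize}
\item[(i)] {\it the dos has no delta peak;}
\item[(ii)] {\it if $s<1$, the dos is a H\"older continuous function;}
\item[(iii)] {\it if $s<3/(2n+3)$, this function is $n$ times continuously
differentiable.}
\end{itemize}

\noindent{\it Proof.}
Fix a non-integer $\alpha<\alpha(s)$. The measure $\mu$ depends weakly continuously
on the potential. So the potentials with $\|N\|_{C^\alpha}\le M$ form a closed set,
and those with $N\in C^\alpha$ form a Borel set. Choose $s'>s$ with
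$\alpha<\alpha(s')$, and take the law of (\ref{gauss}) with exponent $s'$. For
$s<\sigma<s'$ it gives positive mass to a ball in $C^\sigma$, which has compact
closure in $C^s$. For any $f_0\in C^s$ we absorb $f_0$ into the base. Theorem~2 then
shows that $T+f_0+f$ has $N\in C^\alpha$ with probability one. This is prevalence.
Now intersect over a sequence $\alpha\uparrow\alpha(s)$. The three statements follow
from $\alpha(s)>0$, $\alpha(s)>1$ and $\alpha(s)>n+1$, respectively. \hfill$\Box$

\medskip
Finally we compare with crystals. Take any periodic finite-range Hamiltonian in
three dimensions, with Bloch matrix $H({\bf k})$. Suppose that the bottom $E_0$ of
its spectrum is attained at ${\bf k}_0$, with unit eigenvector $v$. The smooth
function $\langle v|H({\bf k})|v\rangle$ has its minimum at ${\bf k}_0$. The lowest
band therefore lies below $E_0+C|{\bf k}-{\bf k}_0|^2$, and
$N(E_0+\epsilon)\ge c\,\epsilon^{3/2}$ for small $\epsilon$. As $N$ vanishes below
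$E_0$, it is not of class $C^\alpha$ for any $\alpha>3/2$. This is the familiar van
Hove singularity, and every approximant has one. By contrast, $\alpha(s)>3/2$ for
$s<3/4$. In that range, and for the potential (\ref{expl}), the dos of the ideal QC
is strictly more regular than that of any periodic crystal.

\section{Conclusions}

We have proved that icosahedral order is compatible with a dos that is smooth at
every resolution. An explicit, arbitrarily weak, symmetric potential achieves this
for the vertex model and for every other local model on the 3D Penrose tiling
(Theorem~1). In each H\"older class with exponent below one, almost every symmetric
potential gives a continuous dos (Theorem~2 and its corollary). For exponents below
$3/4$, the QC is smoother than all of its approximants. This is a rigorous instance
of the suggestion \cite{Haf,ZJ} that singular features of approximants need not
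survive in the quasiperiodic limit.

The results have three limitations. First, they do not cover the vertex model with
$f=0$. That model has a delta peak at $E=0$ \cite{KF}, so it belongs to the
exceptional set of the corollary, and its regularity at other energies remains
open. Second, a smooth dos can still have peaks. A weak potential only broadens a
peak of the base, and the constants in Theorem~2 depend on the potential and have
not been evaluated. Third, we do not know whether the exponent (\ref{alpha}) is
optimal.

\end{document}
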